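\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of nonlocal Calder\'on-Zygmund estimates]{A short proof of the Calder\'on-Zygmund estimates for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Calder\'on-Zygmund estimates of Diening and Nowak for equations of fractional $p$-Laplacian-type with coefficients that are small in BMO. The only regularity result that we quote is the De Giorgi-Nash-Moser theorem for the homogeneous equation. A single blow-up argument replaces both the nonlocal Gehring lemma and the higher H\"older theory for constant coefficients. The borderline H\"older estimates and the pointwise maximal function bounds are recovered as well.
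\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper is about the interior regularity of weak solutions to
\begin{equation}\label{eq:main}
(-\Delta)^s_{p,A}u=f\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $s\in(0,1)$, $p\in[2,\infty)$ and, formally,
\[
(-\Delta)^s_{p,A}u(x):=p.v.\int_{\R^n}A(x,y)\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy.
\]
For coefficients $A$ of small mean oscillation, Diening and Nowak \cite{DN} proved that $f\in L^q$ implies $u\in W^{t,q^\star}_{\rm loc}$. Here $q^\star$ is the exponent dictated by scaling, and $t\geq s$ is any order below
\[
\Theta:=\min\Big\{\frac{sp}{p-1},1\Big\}.
\]
In addition to De Giorgi-Nash-Moser theory \cite{DKP}, their proof uses:
\begin{itemize}
\item the higher H\"older estimates of Brasco, Lindgren and Schikorra \cite{BLS} for constant coefficients;
\item a localized form of the nonlocal Gehring lemma \cite{KMS1,Sch,SM}, in order to freeze the coefficient;
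\item the comparison and Wolff potential estimates for measure data of Kuusi, Mingione and Sire \cite{KMS2};
\item an embedding theorem between fractional spaces of equal scaling.
\end{itemize}
We prove their theorem in full without these four tools. Apart from textbook analysis, we quote only the local boundedness and the H\"older continuity, with some small exponent, of solutions to the homogeneous equation with measurable coefficients.

\subsection{Setting}
Throughout, we fix $n\geq1$, $s\in(0,1)$, $p\in[2,\infty)$, $\Lambda\geq 1$ and a bounded domain $\Omega\subset\R^n$. All coefficients belong to the class $\mathcal L_0(\Lambda)$ of symmetric measurable functions $A:\R^n\times\R^n\to[\Lambda^{-1},\Lambda]$. We abbreviate
\[
J(\xi):=|\xi|^{p-2}\xi,\qquad Du(x,y):=u(x)-u(y),\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n+sp}}.
\]
The tail space $L^{p-1}_{sp}(\R^n)$ consists of the measurable functions $u$ for which $|u(y)|^{p-1}(1+|y|)^{-n-sp}$ is integrable over $\R^n$.

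\begin{definition}[Nonlocal excess functional, \cite{KMS2}]
For $u\in L^{p-1}_{sp}(\R^n)$ we put
\begin{align*}
\Tail(u;x_0,R)&:=\bigg(R^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{|u(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\bigg)^{\frac1{p-1}},\\
E(u;x_0,R)&:=\bigg(\fint_{B_R(x_0)}|u-(u)_{B_R(x_0)}|^{p-1}dx\bigg)^{\frac1{p-1}}+\Tail(u-(u)_{B_R(x_0)};x_0,R),
\end{align*}
where $(u)_B$ is the mean of $u$ over $B$.
\end{definition}

\begin{definition}[Weak solutions]
Given $f\in L^1(\Omega)$, a weak solution of \eqref{eq:main} is a function $u\in W^{s,p}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ such that
\[
\iint_{\R^n\times\R^n}A\,J(Du)\,D\psi\,d\mu=\int_\Omega f\psi\,dx\qquad\text{for all }\psi\in C_0^\infty(\Omega).
\]
\end{definition}

In \cite{DN} the datum is also required to be integrable enough to act on $W^{s,p}_0(\Omega)$. We shall not need this.

\begin{definition}[Small BMO and VMO coefficients]
Let $(A)_{r,x_0}$ be the mean of $A$ over $B_r(x_0)\times B_r(x_0)$ and let
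\[
\omega(A;x_0,r):=\fint_{B_r(x_0)}\fint_{B_r(x_0)}|A(x,y)-(A)_{r,x_0}|\,dy\,dx.
\]
The coefficient $A$ is called
\begin{itemize}
\item $\delta$-vanishing in $B_R(x_0)$ if $\omega(A;x_0,r)\leq\delta$ for all $r\in(0,R]$;
\item $(\delta,R_0)$-BMO in $\Omega$ if it is $\delta$-vanishing in each ball $B_R(x_0)\subset\Omega$ with $R\leq R_0$;
\item VMO in $\Omega$ if for each $\delta>0$ the previous property holds with some $R_0>0$.
\end{itemize}
\end{definition}

\subsection{Main results}
The three statements below are due to Diening and Nowak \cite{DN}, and our contribution is their proof. The first one is their main theorem.

\begin{theorem}[Calder\'on-Zygmund estimates]\label{thm:CZ}
For each $t\in[s,\Theta)$ there is $\delta=\delta(n,s,p,\Lambda,t)>0$ with the following property. Let $A\in\mathcal L_0(\Lambda)$ be $(\delta,R_0)$-BMO in $\Omega$ for some $R_0>0$, and let
\[
1<q<\frac{n}{sp-t(p-1)},\qquad q^\star:=\frac{nq(p-1)}{n-(sp-t(p-1))q}.
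\]
If $f\in L^q(\Omega)$, then every weak solution $u$ of \eqref{eq:main} lies in $W^{t,q^\star}_{\rm loc}(\Omega)$, and
\begin{equation}\label{eq:CZ}
[u]_{W^{t,q^\star}(B_{R/2}(x_0))}\leq C\Big(R^{n/q^\star-t}E(u;x_0,R)+\norm{f}_{L^q(B_R(x_0))}^{\frac1{p-1}}\Big)
\end{equation}
whenever $B_R(x_0)\subset\Omega$. Here $C=C(n,s,p,\Lambda,t,q,R_0,\max\{\diam\Omega,1\})$.
\end{theorem}

The other two cost only a few more lines. Recall the Marcinkiewicz quasinorm $\norm{f}_{L^{q,\infty}}:=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/q}$.

\begin{theorem}[Borderline H\"older estimates]\label{thm:Hold}
Let $\alpha\in(0,\Theta)$ be such that $b:=sp-\alpha(p-1)<n$. There is $\delta=\delta(n,s,p,\Lambda,\alpha)>0$ such that, if $A\in\mathcal L_0(\Lambda)$ is $(\delta,R_0)$-BMO in $\Omega$ and $f\in L^{n/b,\infty}(\Omega)$, then every weak solution $u$ of \eqref{eq:main} lies in $C^\alpha_{\rm loc}(\Omega)$, and
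\begin{equation}\label{eq:Hold}
[u]_{C^\alpha(B_{R/2}(x_0))}\leq C\Big(R^{-\alpha}E(u;x_0,R)+\norm{f}_{L^{n/b,\infty}(B_R(x_0))}^{\frac1{p-1}}\Big)
\end{equation}
whenever $B_R(x_0)\subset\Omega$. Here $C=C(n,s,p,\Lambda,\alpha,R_0,\max\{\diam\Omega,1\})$.
\end{theorem}

\begin{corollary}[Higher differentiability]\label{cor:HD}
If $A\in\mathcal L_0(\Lambda)$ is VMO in $\Omega$ and $f\in L^{\frac p{p-1}}(\Omega)$, then every weak solution of \eqref{eq:main} lies in $W^{t,p}_{\rm loc}(\Omega)$ for all $t\in(s,\Theta)$.
\end{corollary}

\subsection{Method and related results}
From \cite{DN} we keep the overall plan, which is to prove a decay estimate for the excess and to iterate it into pointwise maximal function bounds. The simplification comes from three arguments.

\textbf{Removing the datum} (Lemma \ref{lem:comp}). We compare $u$ with a solution $v$ of the homogeneous equation in a ball by testing with approximations of the sign of $u-v$. Such truncations are classical \cite{BG} and are also used in \cite{KMS2}. We observe that the interaction of the ball with its complement already controls $u-v$ in $L^{p-1}$, which is all that the excess requires.

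\textbf{Blow-up instead of freezing} (Proposition \ref{prop:osc}). We rescale $v$ around a pair of points at which a H\"older-type quotient is maximal. The modulus in this quotient is chosen so that the rescaled coefficients converge to a constant. The limit function is touched by smooth functions at two points $0$ and $e$. This forces its increment in the direction $e$ to be constant, which contradicts its sublinear growth.

Proving estimates by blow-up goes back at least to Simon \cite{Sim}; for nonlocal equations see Serra \cite{Ser} and Fall \cite{Fall}. Comparing the equation at two touching points is the method of Ishii and Lions \cite{IL}. It was adapted to nonlocal equations in \cite{BCI}, combined with blow-up through Liouville theorems in \cite{BQT}, and applied to the translation invariant fractional $p$-Laplacian by Biswas and Topp \cite{BT}, see also \cite{Xiao}. Since we touch only after blowing up, we need no quantitative concavity estimate, no estimate of localization errors and no bootstrap. The touching itself is justified in Lemma \ref{lem:touch}, a variant for varying coefficients of the fact that weak solutions are viscosity solutions \cite{KKL}.

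\textbf{Integration instead of embedding} (Section \ref{sec:fine}). We use the pointwise bounds at two orders, one on each side of $t$, and integrate directly. The radius at which we switch between them is chosen as in Hedberg's proof of the Sobolev inequality \cite{Hed}. A related splitting is used by Sen and Sk \cite[Lemma 2.7]{SS} to prove an embedding theorem.

For $p=2$, estimates of the type \eqref{eq:CZ} go back to \cite{MSY,Now}. Data in divergence form are treated in \cite{BK}, and gradient estimates under H\"older continuous coefficients in \cite{BDLM}. The recent paper \cite{SS} extends Theorem \ref{thm:CZ} to $1<p<2$, a range that we do not consider. It follows the strategy of \cite{DN}, and in particular relies on a Gehring lemma and on higher H\"older estimates for constant coefficients. In contrast to that strategy, ours involves compactness and therefore gives no explicit values for $\delta$ and $C$.

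\section{Preliminaries}

\subsection{Notation and elementary facts}
We write $B_r:=B_r(0)$. Positive constants $c,C$ may always depend on $n,s,p,\Lambda$, and on the further parameters named in the statement at hand. The seminorm of $W^{t,q}(U)$ is given by
\[
[u]_{W^{t,q}(U)}^q:=\int_U\int_U\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}}\,dy\,dx,
\]
and $W^{s,p}_0(U)$ consists of the functions in $W^{s,p}(\R^n)$ that vanish outside $U$.

If $u\in W^{s,p}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ and $B\Subset\Omega$ is a ball, then
\begin{equation}\label{eq:dual}
\iint|Du|^{p-1}|D\psi|\,d\mu\leq C(u,B,\Omega)\norm{\psi}_{W^{s,p}(\R^n)}\qquad\text{for }\psi\in W^{s,p}_0(B).
\end{equation}
Indeed, on $\Omega\times\Omega$ this is H\"older's inequality, and the rest of the integral is at most $C(u,B,\Omega)\int_B|\psi|(1+|u|^{p-1})\,dx$. By mollification, every bounded $\psi\in W^{s,p}_0(B)$ is therefore an admissible test function.

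If $u$ solves \eqref{eq:main} and $\kappa,l\in\R$, then $\kappa(u(x_0+Rx)-l)$ solves the equation with coefficient $A(x_0+Rx,x_0+Ry)$ and datum $J(\kappa)R^{sp}f(x_0+Rx)$. We refer to this as scaling.

Since $p\geq2$, we have $J(\xi)-J(\zeta)\geq2^{2-p}(\xi-\zeta)^{p-1}$ for $\xi\geq\zeta$. Hence, whenever $\psi=T(u-v)$ with $T:\R\to\R$ nondecreasing,
\begin{equation}\label{eq:mono}
\big(J(Du)-J(Dv)\big)D\psi\geq 2^{2-p}|D(u-v)|^{p-1}|D\psi|.
\end{equation}

\subsection{The excess functional}
It is convenient to treat the local part and the tail together, by means of the norms
\[
\norm{u}_{x_0,r}:=\bigg(\int_{\R^n}\frac{r^{sp}\,|u(y)|^{p-1}}{\max\{r,|y-x_0|\}^{n+sp}}\,dy\bigg)^{\frac1{p-1}}
\]
on $L^{p-1}_{sp}(\R^n)$. The excess is a seminorm. Since $\norm{1}_{x_0,r}=C$ and $|(u)_{B_r(x_0)}|\leq C\norm{u}_{x_0,r}$, it satisfies
\begin{equation}\label{eq:equiv}
c\,\norm{u-(u)_{B_r(x_0)}}_{x_0,r}\leq E(u;x_0,r)\leq C\norm{u-l}_{x_0,r}\qquad\text{for all }l\in\R.
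\end{equation}
Put $N:=\frac n{p-1}$, and let $r\leq R$ and $|x-x_0|\leq R$. Then $\max\{R,|y-x_0|\}\leq\frac{2R}r\max\{r,|y-x|\}$ for all $y$, so that
\begin{equation}\label{eq:norms}
\norm{u}_{x,r}\leq C(R/r)^N\norm{u}_{x_0,R}.
\end{equation}
Applied to $u-(u)_{B_R(x_0)}$, this gives
\begin{equation}\label{eq:doubling}
E(u;x,r)+|(u)_{B_r(x)}-(u)_{B_R(x_0)}|\leq C(R/r)^NE(u;x_0,R).
\end{equation}

\subsection{De Giorgi-Nash-Moser estimates}
The following result of Di Castro, Kuusi and Palatucci \cite[Theorems 1.1 and 1.2]{DKP} is our only input from regularity theory. It is stated there for solutions in $W^{s,p}(\R^n)$; for the class of local solutions used here, see also \cite{KKP,Coz}.

\begin{theorem}\label{thm:DKP}
There are $\gamma_0\in(0,1)$ and $C$, depending only on $n,s,p,\Lambda$, such that every weak solution $v$ of $(-\Delta)^s_{p,A}v=0$ in $B_{2r}(x)$ is continuous in $B_{2r}(x)$ and satisfies, for $0<\rho\leq r$,
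\[
\sup_{B_r(x)}|v|+\Big(\frac r\rho\Big)^{\gamma_0}\osc_{B_\rho(x)}v\leq C\bigg(\fint_{B_{2r}(x)}|v|^p\,dy\bigg)^{\frac1p}+C\Tail(v;x,r).
\]
\end{theorem}

A standard interpolation lowers the exponent on the right-hand side to $p-1$.

\begin{corollary}\label{cor:DKP}
If $(-\Delta)^s_{p,A}v=0$ in $B_4$, then $\norm{v}_{C^{\gamma_0}(\overline{B_2})}\leq C\norm{v}_{0,4}$.
\end{corollary}

\begin{proof}
Assume that $\norm{v}_{0,4}=1$ and let $S:=\sup_{x\in B_3}(3-|x|)^N|v(x)|$, which is finite. Take $x\in B_3$ and $r:=(3-|x|)/4$. Then $|v|\leq Sr^{-N}$ in $B_{2r}(x)$, so $\fint_{B_{2r}(x)}|v|^p\,dy\leq CSr^{-N-n}=CSr^{-Np}$. Moreover, $\Tail(v;x,r)\leq Cr^{-N}$ by \eqref{eq:norms}. Theorem \ref{thm:DKP} now gives $S\leq C(S^{1/p}+1)$, whence $S\leq C$. A second application of the theorem, with $x\in\overline{B_2}$ and $r=1/4$, gives the claim.
\end{proof}

\section{Comparison estimates}

For $B_r(x_0)\subset\Omega$ we set
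\[
F(x_0,r):=\bigg(r^{sp}\fint_{B_r(x_0)}|f|\,dx\bigg)^{\frac1{p-1}}.
\]
The first lemma removes the datum and leaves the coefficient unchanged.

\begin{lemma}[Comparison with the homogeneous equation]\label{lem:comp}
Let $u$ be a weak solution of \eqref{eq:main} and let $B=B_r(x_0)\Subset\Omega$. Then there is a weak solution $v$ of $(-\Delta)^s_{p,A}v=0$ in $B$ with
\[
\norm{u-v}_{x_0,r}\leq CF(x_0,r).
\]
\end{lemma}

\begin{proof}
Note that
\begin{equation}\label{eq:ext}
\int_{\R^n\setminus B}\frac{dy}{|x-y|^{n+sp}}\geq c\,r^{-sp}\qquad\text{for }x\in B.
\end{equation}
Consider the convex functional $w\mapsto\iint A\,(|Du-Dw|^p-|Du|^p)\,d\mu$ on $W^{s,p}_0(B)$. Its integrand lies between $c|Dw|^p-C|Du|^{p-1}|Dw|$ and $C|Dw|^p+C|Du|^{p-1}|Dw|$. By \eqref{eq:dual} and \eqref{eq:ext} it is thus continuous and coercive, and has a minimizer $w$. The function $v:=u-w$ satisfies $\iint A\,J(Dv)D\psi\,d\mu=0$ for all $\psi\in W^{s,p}_0(B)$.

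Test both equations with $\psi_k:=\max\{-1,\min\{kw,1\}\}$ and subtract. By \eqref{eq:mono} the resulting integrand is nonnegative, so we may discard everything except $B\times(\R^n\setminus B)$. On this set $Dw=w(x)$ and $D\psi_k=\psi_k(x)$. Hence \eqref{eq:mono} and \eqref{eq:ext} give
\[
\int_B|f|\,dx\geq\iint A\,\big(J(Du)-J(Dv)\big)D\psi_k\,d\mu\geq c\,r^{-sp}\int_B|w|^{p-1}|\psi_k|\,dx.
\]
As $k\to\infty$, the last integral tends to $\int_B|w|^{p-1}dx=r^n\norm{w}_{x_0,r}^{p-1}$.
\end{proof}

The second lemma compares a limit of solutions with a smooth function that touches it. For $w\in C(\R^n)\cap L^{p-1}_{sp}(\R^n)$ and $\sigma>0$, let
\[
I_\sigma w(x):=\int_{|x-y|>\sigma}\frac{J(w(x)-w(y))}{|x-y|^{n+sp}}\,dy.
\]
By dominated convergence, $I_\sigma w$ is continuous.

\begin{lemma}[Comparison with a touching function]\label{lem:touch}
Let $B=B_{1/2}(x_0)$, and let $w_k$ be weak solutions of $(-\Delta)^s_{p,A_k}w_k=0$ in $B$, where the $A_k\in\mathcal L_0(\Lambda)$ converge almost everywhere to a constant $a$. Suppose that $w_k\to w$ uniformly in $B$ and in $L^{p-1}_{sp}(\R^n)$, with $w\in C(\R^n)$. If some $\phi\in C^2(\overline B)$ satisfies $w\leq\phi$ in $B$ and $w(x_0)=\phi(x_0)$, then
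\[
\limsup_{\sigma\to0}I_\sigma w(x_0)\leq0.
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and, after adding $|x|^2$ to $\phi$, that $w\leq\phi-|x|^2$ in $B$. Passing to a subsequence, we may also assume that $w_k\to w$ almost everywhere, with a common majorant in $L^{p-1}_{sp}(\R^n)$. In this proof, constants may depend on $\phi$.

Fix $0<\rho<\sigma<1/6$ and define
\[
\psi_k:=(w_k-\phi+\rho^2)_+\chi_B,\qquad\psi:=(w-\phi+\rho^2)_+\chi_B.
\]
Then $\psi_k\to\psi$ uniformly. The function $\psi$ is continuous, vanishes outside $B_\rho$ and is positive at $0$. For large $k$, $\psi_k$ vanishes outside $B_{2\rho}$ and is therefore an admissible test function. All pairs with $|x-y|\leq\sigma$ and $D\psi_k(x,y)\neq0$ then lie in $U:=\{(x,y)\in B\times B:|x-y|\leq\sigma\}$. By symmetry, the equation reads
\begin{equation}\label{eq:split}
2\iint_{|x-y|>\sigma}A_k\,J(Dw_k)\,\psi_k(x)\,d\mu=-\iint_UA_k\,J(Dw_k)D\psi_k\,d\mu.
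\end{equation}
By dominated convergence, the left-hand side tends to $2a\int\psi\,I_\sigma w\,dx$.

On $U$ we have $|D\psi_k|\leq|D(w_k-\phi)|$. Thus \eqref{eq:mono} and Young's inequality give
\begin{align*}
A_k\,J(Dw_k)D\psi_k&\geq A_k\,J(D\phi)D\psi_k+c|D\psi_k|^p\\
&\geq a\,J(D\phi)D\psi_k-C|A_k-a|^{\frac p{p-1}}|D\phi|^p.
\end{align*}
Since $|D\phi|^p\leq C|x-y|^p$ is $\mu$-integrable on $U$, the integral of the last term tends to zero. For the other term, the mean value theorem for $J$ and Taylor's formula for $\phi$ show that
\[
\big|J(\phi(x)-\phi(x+z))+J(\phi(x)-\phi(x-z))\big|\leq C|z|^{p-2}|z|^2
\]
for $x\in B_{2\rho}$ and $|z|\leq\sigma$. Pairing $z$ with $-z$, we obtain
\begin{align*}
\bigg|\iint_UJ(D\phi)D\psi_k\,d\mu\bigg|&=\lim_{\varepsilon\to0}\bigg|2\int_{B_{2\rho}}\psi_k(x)\int_{\varepsilon<|z|\leq\sigma}\frac{J(\phi(x)-\phi(x+z))}{|z|^{n+sp}}\,dz\,dx\bigg|\\
&\leq C\sigma^{p-sp}\int\psi_k\,dx.
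\end{align*}
As $a\geq\Lambda^{-1}$, letting $k\to\infty$ in \eqref{eq:split} yields $\int\psi\,I_\sigma w\,dx\leq C\sigma^{p-sp}\int\psi\,dx$, with $C$ independent of $\rho$ and $\sigma$. Dividing by $\int\psi\,dx>0$ and letting $\rho\to0$, we conclude that $I_\sigma w(0)\leq C\sigma^{p-sp}$.
\end{proof}

\section{Excess decay and pointwise estimates}

The next estimate is the core of the proof. It requires no smallness of $\varepsilon$.

\begin{proposition}[Oscillation of homogeneous solutions]\label{prop:osc}
Let $\alpha\in(0,\Theta)$ and $\gamma:=\min\{\alpha,\gamma_0/2\}$. Let $v$ be a weak solution of $(-\Delta)^s_{p,A}v=0$ in $B_4$, and let $\varepsilon>0$ satisfy $\omega(A;0,4)\leq\varepsilon^{2n}$. Then, with $C=C(n,s,p,\Lambda,\alpha)$,
\[
|v(y)-v(0)|\leq C\big(|y|^\alpha+(\varepsilon|y|)^\gamma\big)E(v;0,4)\qquad\text{for all }y\in B_2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Extremal points.} Suppose that no such constant exists. Subtracting means and normalizing with the help of \eqref{eq:equiv}, we find $v_k,A_k,\varepsilon_k$ as in the statement such that $\norm{v_k}_{0,4}\leq1$ and
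\[
K_k:=\sup_{\substack{x\in\overline{B_1},\ y\in\overline{B_2}\\x\neq y}}(1-|x|)^\alpha\,\frac{|v_k(x)-v_k(y)|}{\eta_k(|x-y|)}\to\infty,\qquad\text{where }\eta_k(r):=r^\alpha+(\varepsilon_kr)^\gamma.
\]
By Corollary \ref{cor:DKP}, the $v_k$ are bounded in $C^{2\gamma}(\overline{B_2})$. For fixed $k$ the quotient therefore tends to zero as $|x-y|\to0$, and the supremum is attained at some pair $x_k\neq y_k$. Put
\[
r_k:=|x_k-y_k|,\qquad d_k:=1-|x_k|,\qquad m_k:=v_k(y_k)-v_k(x_k).
\]
Replacing $v_k$ by $-v_k$ if necessary, we have $m_k>0$. Then
\[
K_k\big(r_k^\alpha+(\varepsilon_kr_k)^\gamma\big)=d_k^\alpha m_k,\qquad d_k\leq1,\qquad m_k\leq Cr_k^{2\gamma}\leq C.
\]
These relations imply
\begin{equation}\label{eq:scales}
\Big(\frac{r_k}{d_k}\Big)^\alpha+\frac{r_k^\alpha}{m_k}+\Big(\frac{\varepsilon_k}{r_k}\Big)^\gamma\leq\frac C{K_k}\to0.
\end{equation}
In particular, $r_k\to0$. The three terms in \eqref{eq:scales} will control the weight, the tail and the coefficient, respectively.

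\emph{Step 2: Blow-up.} Define
\[
w_k(z):=\frac{v_k(x_k+r_kz)-v_k(x_k)}{m_k},\qquad\widetilde A_k(z,z'):=A_k(x_k+r_kz,x_k+r_kz').
\]
Then $(-\Delta)^s_{p,\widetilde A_k}w_k=0$ in $B_{1/r_k}$. Moreover, $w_k(0)=0$ and $w_k(e_k)=1$ for the unit vector $e_k:=(y_k-x_k)/r_k$. With $\lambda_k:=r_k^\alpha/\eta_k(r_k)\in[0,1]$ we have $\eta_k(r_kr)/\eta_k(r_k)=\lambda_kr^\alpha+(1-\lambda_k)r^\gamma$. Hence the maximality of $(x_k,y_k)$ gives
\begin{equation}\label{eq:modulus}
\Big(1-\frac{r_k}{d_k}|z|\Big)^\alpha|w_k(z)-w_k(z')|\leq\lambda_k|z-z'|^\alpha+(1-\lambda_k)|z-z'|^\gamma
\end{equation}
for $|z|<d_k/r_k$ and $|z'|<1/r_k$. By \eqref{eq:scales} and the Arzel\`a-Ascoli theorem, along a subsequence $e_k\to e$, $\lambda_k\to\lambda$, and $w_k\to w$ locally uniformly in $\R^n$. With $\eta(r):=\lambda r^\alpha+(1-\lambda)r^\gamma$, the limit satisfies
\begin{equation}\label{eq:limit}
w(0)=0,\qquad w(e)=1,\qquad|w(z)-w(z')|\leq\eta(|z-z'|)\quad\text{for all }z,z'\in\R^n.
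\end{equation}

The convergence also holds in $L^{p-1}_{sp}(\R^n)$. Indeed, \eqref{eq:modulus} with $z=0$ shows that $|w_k|\leq1+|\cdot|^\alpha$ in $B_{1/r_k}$. This majorant lies in the tail space because $\alpha(p-1)<sp$, so $w_k\chi_{B_{1/r_k}}\to w$ by dominated convergence. For the remaining part, a change of variables, \eqref{eq:norms} and \eqref{eq:scales} give
\[
\norm{w_k\chi_{\R^n\setminus B_{1/r_k}}}_{0,1}\leq\frac{r_k^{sp/(p-1)}}{m_k}\norm{v_k-v_k(x_k)}_{x_k,1}\leq C\frac{r_k^\alpha}{m_k}\to0.
\]
Finally, again by \eqref{eq:scales},
\[
\int_{B_{1/r_k}}\int_{B_{1/r_k}}|\widetilde A_k-(A_k)_{4,0}|\,dz\,dz'\leq Cr_k^{-2n}\omega(A_k;0,4)\leq C\Big(\frac{\varepsilon_k}{r_k}\Big)^{2n}\to0.
\]
Along a further subsequence, $\widetilde A_k$ therefore converges almost everywhere to a constant.

\emph{Step 3: Contradiction.} By \eqref{eq:limit}, the function $\eta(|z|)$ touches $w$ from above at $e$, and $\eta(|z-e|)-1$ touches $-w$ from above at $0$. These functions are smooth in the closures of $B_{1/2}(e)$ and $B_{1/2}$, respectively. We apply Lemma \ref{lem:touch} to $w_k$ at $e$ and to $-w_k$ at $0$, and add the results:
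\[
\limsup_{\sigma\to0}\int_{|z|>\sigma}\frac{J(1-w(e+z))-J(-w(z))}{|z|^{n+sp}}\,dz\leq0.
\]
The numerator is continuous. It is also nonnegative, since $w(e+z)-w(z)\leq\eta(1)=1$. Hence it vanishes identically, that is, $w(e+z)=w(z)+1$ for all $z$. In particular $w(2e)=2$, whereas \eqref{eq:limit} gives $w(2e)\leq\eta(2)\leq2^\alpha<2$.
\end{proof}

Together with Lemma \ref{lem:comp}, this yields the decay of the excess.

\begin{lemma}[Excess decay]\label{lem:decay}
For each $\beta\in(0,\Theta)$ there are $\rho\in(0,1/8]$, $\delta>0$ and $C$, depending only on $n,s,p,\Lambda,\beta$, with the following property. If $u$ is a weak solution of \eqref{eq:main}, $B_R(x_0)\subset\Omega$ and $\omega(A;x_0,R/2)\leq\delta$, then
\[
E(u;x_0,\rho R)\leq\tfrac12\rho^\beta E(u;x_0,R)+CF(x_0,R).
\]
\end{lemma}

\begin{proof}
By scaling, we may take $x_0=0$ and $R=8$. Let $\alpha:=(\beta+\Theta)/2$ and let $\gamma$ be as in Proposition \ref{prop:osc}. For $\rho\in(0,1/8]$ to be fixed at the end, set $\varepsilon:=\rho^{\alpha/\gamma}$ and $\delta:=\varepsilon^{2n}$. The constants below do not depend on $\rho$.

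Let $v$ be given by Lemma \ref{lem:comp} in $B_4$. By \eqref{eq:equiv}--\eqref{eq:doubling},
\[
E(u-v;0,8\rho)\leq C\rho^{-N}F(0,8),\qquad E(v;0,4)\leq C\big(E(u;0,8)+F(0,8)\big).
\]
We split $g:=v-v(0)$ into its parts inside and outside $B_2$. Inside, Proposition \ref{prop:osc} gives $|g(y)|\leq C(|y|^\alpha+\rho^\alpha)E(v;0,4)$. Since $\alpha(p-1)<sp$, the function $|y|^\alpha+\rho^\alpha$ has norm $C\rho^\alpha$ with respect to $\norm{\cdot}_{0,8\rho}$. Outside, we have
\[
\norm{g\chi_{\R^n\setminus B_2}}_{0,8\rho}\leq C\rho^{\frac{sp}{p-1}}\norm{g}_{0,4}\leq C\rho^\alpha E(v;0,4),
\]
by \eqref{eq:equiv} and Corollary \ref{cor:DKP} applied to $v-(v)_{B_4}$. Thus $E(v;0,8\rho)\leq C\norm{g}_{0,8\rho}\leq C\rho^\alpha E(v;0,4)$, and the triangle inequality gives
\[
E(u;0,8\rho)\leq C_0\rho^\alpha E(u;0,8)+C\rho^{-N}F(0,8).
\]
It remains to fix $\rho$ so that $C_0\rho^{\alpha-\beta}\leq1/2$.
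\end{proof}

Iterating, we recover the pointwise bounds of \cite{DN}. They are phrased in terms of the maximal functions
\[
N^\#_{R,\tau}u(x_0):=\sup_{0<r\leq R}r^{-\tau}E(u;x_0,r),\qquad M_{R,b}f(x_0):=\sup_{0<r\leq R}r^b\fint_{B_r(x_0)}|f|\,dx.
\]

\begin{theorem}[Pointwise maximal function bounds]\label{thm:point}
Let $0<\tau\leq\beta<\Theta$ and let $\delta=\delta(n,s,p,\Lambda,\beta)$ be as in Lemma \ref{lem:decay}. If $A$ is $\delta$-vanishing in $B_R(x_0)\subset\Omega$, then every weak solution $u$ of \eqref{eq:main} satisfies, with $C=C(n,s,p,\Lambda,\beta)$,
\[
N^\#_{R,\tau}u(x_0)\leq C\Big(R^{-\tau}E(u;x_0,R)+\big(M_{R,sp-\tau(p-1)}f(x_0)\big)^{\frac1{p-1}}\Big).
\]
\end{theorem}

\begin{proof}
The last term equals $G:=\sup_{0<r\leq R}r^{-\tau}F(x_0,r)$. By Lemma \ref{lem:decay}, the numbers $a_k:=(\rho^kR)^{-\tau}E(u;x_0,\rho^kR)$ satisfy $a_{k+1}\leq\frac12a_k+CG$, so that $a_k\leq a_0+2CG$ for all $k$. The intermediate radii are covered by \eqref{eq:doubling}.
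\end{proof}

\section{Fine regularity estimates}\label{sec:fine}

The three proofs begin in the same way. We fix $\beta\in(0,\Theta)$, take $\delta$ from Lemma \ref{lem:decay}, and assume that $A$ is $(\delta,R_0)$-BMO in $\Omega$. Given $B_R(x_0)\subset\Omega$, we scale this ball to $B_1$, regard $u$ as a solution in $B_1$, and set $f=0$ outside $B_1$. The estimates \eqref{eq:CZ} and \eqref{eq:Hold} are invariant under this scaling, the former because
\begin{equation}\label{eq:exponents}
t-\frac n{q^\star}=\frac{sp-n/q}{p-1}.
\end{equation}
The new coefficient is $\delta$-vanishing in $B_{r_0}(x)$ for all $x\in B_{1/2}$, where
\[
r_0:=\min\Big\{\frac12,\frac{R_0}{\max\{\diam\Omega,1\}}\Big\}.
\]
By homogeneity, we may assume that $E(u;0,1)\leq1$ and that the relevant norm of $f$ is at most $1$. It then suffices to bound the relevant seminorm of $u$ in $B_{1/2}$ by a constant.

For $x\in B_{1/2}$ and $0<r\leq1$, let $H(x,r):=\sum_{k\geq0}E(u;x,2^{-k}r)$. We use Theorem \ref{thm:point} for radii up to $r_0$ and \eqref{eq:doubling} for larger ones. Summing a geometric series, we find for each $\tau\in(0,\beta]$ that
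\begin{equation}\label{eq:H}
H(x,r)\leq C(\beta,\tau,r_0)\,r^\tau\big(1+M_{1,sp-\tau(p-1)}f(x)\big)^{\frac1{p-1}}.
\end{equation}
Now let $x\neq y$ be Lebesgue points of $u$ in $B_{1/2}$, and let $r=|x-y|$. By \eqref{eq:doubling} and telescoping, $|u(x)-(u)_{B_r(x)}|\leq CH(x,r)$, and likewise for $y$. Also by \eqref{eq:doubling}, $|(u)_{B_r(y)}-(u)_{B_r(x)}|\leq CE(u;x,r)$. Therefore
\begin{equation}\label{eq:diff}
|u(x)-u(y)|\leq C\big(H(x,|x-y|)+H(y,|x-y|)\big).
\end{equation}
By symmetry and polar coordinates, it follows for any $Q\geq1$ that
\begin{equation}\label{eq:polar}
[u]_{W^{t,Q}(B_{1/2})}^Q\leq C(Q)\int_{B_{1/2}}\int_0^1\Big(\frac{H(x,r)}{r^t}\Big)^Q\,\frac{dr}r\,dx.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Choose $\beta:=(t+\Theta)/2$, so that $\delta$ depends only on $n,s,p,\Lambda,t$. Let $Mf$ be the Hardy-Littlewood maximal function and put
\[
\ell(x):=(1+Mf(x))^{-q/n},
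\]
which lies in $(0,1]$ for almost every $x$. Since $\norm{f}_{L^q}\leq1$, H\"older's inequality gives
\[
\fint_{B_r(x)}|f|\,dy\leq\min\{Mf(x),Cr^{-n/q}\}\leq C\max\{r,\ell(x)\}^{-n/q}.
\]
Hence $1+M_{1,b}f(x)\leq C\ell(x)^{b-n/q}$ for $0\leq b\leq n/q$. By \eqref{eq:exponents}, the choice $b=sp-\tau(p-1)$ is admissible if $\tau\in(0,\beta]$ and $\tau\geq t-n/q^\star$. For such $\tau$, \eqref{eq:H} becomes
\[
H(x,r)\leq Cr^\tau\ell(x)^{t-\tau-n/q^\star}.
\]
We use this with $\tau=t+\kappa$ and with $\tau=t-\kappa$, where $\kappa:=\min\{\beta-t,t/2,n/q^\star\}>0$, and obtain
\[
\frac{H(x,r)}{r^t}\leq C\ell(x)^{-n/q^\star}\min\Big\{\frac r{\ell(x)},\frac{\ell(x)}r\Big\}^\kappa.
\]
For every $\ell>0$ we have $\int_0^\infty\min\{r/\ell,\ell/r\}^{\kappa q^\star}\frac{dr}r=\frac2{\kappa q^\star}$. Since $q>1$, \eqref{eq:polar} and the Hardy-Littlewood maximal theorem yield
\[
[u]_{W^{t,q^\star}(B_{1/2})}^{q^\star}\leq C\int_{B_{1/2}}\ell(x)^{-n}\,dx=C\int_{B_{1/2}}(1+Mf)^q\,dx\leq C.
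\]
This proves \eqref{eq:CZ}.

We return to the original variables. By Jensen's inequality, $\norm{u-(u)_B}_{L^{q^\star}(B)}\leq C(B)[u]_{W^{t,q^\star}(B)}$ for any ball $B$, so $u\in L^{q^\star}_{\rm loc}(\Omega)$. Given $\Omega'\Subset\Omega$, cover it by finitely many balls $B_{R/4}(x_i)$ with $B_R(x_i)\subset\Omega$. The contribution to $[u]_{W^{t,q^\star}(\Omega')}$ of the pairs with $|x-y|<R/4$ is finite by \eqref{eq:CZ}, and that of the other pairs is controlled by $\norm{u}_{L^{q^\star}(\Omega')}$. Thus $u\in W^{t,q^\star}_{\rm loc}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hold}]
Choose $\beta=\tau=\alpha$. Since $\norm{f}_{L^{n/b,\infty}}\leq1$ and $0<b<n$,
\[
\int_{B_r(x)}|f|\,dy\leq\int_0^\infty\min\{|B_r|,\lambda^{-n/b}\}\,d\lambda=Cr^{n-b}.
\]
So $M_{1,b}f\leq C$, and \eqref{eq:H} and \eqref{eq:diff} show that $u$ has a representative with $[u]_{C^\alpha(B_{1/2})}\leq C$.
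\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HD}]
Choose $\beta=\tau\in(t,\Theta)$, and then $R_0$ according to the VMO condition. By \eqref{eq:H}, $H(x,r)\leq Cr^\tau(1+Mf(x))^{\frac1{p-1}}$. Since $Mf\in L^{\frac p{p-1}}(\R^n)$ and $\tau>t$, the right-hand side of \eqref{eq:polar} is finite for $Q=p$. We conclude by covering, as above.
\end{proof}

\end{document}
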